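\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}

\let\ge\geqslant
\let\le\leqslant
\newcommand{\CC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\newtheorem*{lemma0}{Lemma 0}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{The smallest powers and products of sets in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact minimum of $|A^n|$ over all noncommutative $k$-element subsets $A$ of a free group, for all $n$ and $k$, and describe the extremal sets. For $k\ge3$, the minimum is $\sum_i\binom{n+2}{2i+1}(k-2)^i-1$. In particular, Safin's inequality $|A^n|\ge c_n|A|^{[(n+1)/2]}$ holds with $c_n=1$. We also find the exact minima for sets generating a subgroup of given rank, for symmetric generating sets, and for products of different sets.
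\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $F$ is a free group and $F_r$ is a free group of rank $r$. For subsets of a group or a monoid, we write $AB=\{ab: a\in A,\ b\in B\}$, $A^0=\{1\}$, and $A^{n+1}=A^nA$. The symbols $|A|$ and $[x]$ stand for cardinality and integer part. A subset of $F$ is \emph{noncommutative} if it lies in no cyclic subgroup, and \emph{noncollinear} if it lies in no coset of a cyclic subgroup.

\smallskip

Let $A\subset F$ be finite and noncommutative. Chang's product theorem \cite{Chang} gives $|A^3|>c|A|^{1+\delta}$. Razborov \cite{Razborov} obtained $|A^3|\ge|A|^2/(\log|A|)^{O(1)}$. Safin \cite{Safin} removed the logarithm and showed that
$$
|A^n|\ge c_n|A|^{[(n+1)/2]}
$$
for some $c_n>0$, with the optimal exponent. Estimates of this kind were then proved for free products and limit groups by Button \cite{Button}, and for hyperbolic groups and acylindrical actions by Delzant and Steenbock \cite{DS}; see also \cite{Kerr}. For free groups, these results determine the least value of $|A^n|$ up to a factor depending on $n$. We determine the value itself.

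Call a set \emph{standard of rank $r\ge2$} if it has the form
$$
\{x_1,\dots,x_{r-1}\}\cup\{y^i: -p\le i\le q\},\qquad p,q\ge0,\quad p+q\ge1,
$$
where $x_1,\dots,x_{r-1},y$ freely generate a subgroup of rank $r$.

\begin{theorem}
Let $A$ be a noncommutative subset of a free group with $|A|=k\ge3$. Then, for all $n\ge1$,
$$
|A^n|\ge\sum_{i\ge0}\binom{n+2}{2i+1}(k-2)^i-1.
$$
For each $n\ge2$, equality holds if and only if $A$ is standard of rank $2$.
\end{theorem}

For $k=2$, we simply have $|A^n|=2^n$. For $k\ge3$, the theorem gives the sharp bounds
$$
|A^2|\ge4k-5,\qquad |A^3|\ge k^2+6k-12,\qquad \lim_{n\to\infty}|A^n|^{1/n}\ge1+\sqrt{k-2}.
$$
It also implies that one can take $c_n=1$ for all $n$. For odd $n$, no larger constant is possible, since the minimum is a monic polynomial in $k$ of degree $(n+1)/2$.

We deduce Theorem 1 from a version that takes the rank into account. For $k>r\ge2$, define $f_n=f_n(k,r)$ by
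\begin{equation}\label{rec}
f_0=1,\qquad f_1=k,\qquad f_{n+1}=rf_n+1+(k-r-1)\bigl((r-1)f_{n-1}+1\bigr).
\end{equation}

\begin{theorem}
If $A$ generates $F_r$ and $|A|=k>r\ge2$, then $|A^n|\ge f_n(k,r)$ for all $n$. For each $n\ge2$, equality holds if and only if $A$ is standard of rank $r$.
\end{theorem}

The same method finds the smallest balls in the Cayley graphs of $F_r$ of a given degree.

\begin{theorem}
Suppose that $A$ generates $F_r$, where $r\ge2$, and that $1\in A=A^{-1}$ and $|A|=2d+1$. Let $x_1,\dots,x_{r-1},y$ be a basis of $F_r$ and put
$$
M=\{x_1^{\pm1},\dots,x_{r-1}^{\pm1}\}\cup\{y^i:|i|\le d-r+1\}.
$$
Then $|A^n|\ge|M^n|$ for all $n$. The least value of $\lim|A^n|^{1/n}$ over such sets $A$ is
$$
r-1+\sqrt{r^2+4(r-1)(d-r)}.
$$
\end{theorem}

For $d=r$, this is the classical rate $2r-1$. For $d=r+1$, it is the second smallest growth rate of $F_r$, recently found by Fujiwara, Kim, and Tanaka \cite{FKT}, who also report an independent determination for $r=2$ by Nyberg-Brodda.

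Razborov's paper also deals with products of three different sets. Our last theorem gives the exact minimum for any number of different factors.

\begin{theorem}
Let $A_1,\dots,A_n$ be nonempty finite subsets of a free group, $|A_i|=k_i$, and let $x,y$ be a basis of $F_2$. Put $M_i=\{x,1,y,\dots,y^{k_i-2}\}$ if $A_i$ is noncollinear, and $M_i=\{1,y,\dots,y^{k_i-1}\}$ otherwise. Then
$$
|A_1A_2\cdots A_n|\ge|M_1M_2\cdots M_n|.
$$
Moreover, if $U,V,W$ are nonempty and finite and $V$ is noncollinear, then
$$
|UVW|\ge|U|\,|W|+|U|+|W|.
$$
\end{theorem}

The last inequality is an equality when $V=\{1,x,y\}$ and $U,W$ consist of consecutive powers of $y$. For two noncollinear sets, the theorem gives $|VW|\ge2|V|+2|W|-5$. The inequalities of Theorems 1 and 4 extend to fully residually free groups, with ``abelian'' in place of ``cyclic'': map to a free group, keeping the relevant quotients and commutators nontrivial.

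Squares have also been studied in arbitrary orderable groups. There, a set generating a nonabelian subgroup satisfies $|A^2|\ge3|A|-2$ \cite{FHLM}, and the value $4|A|-5$ appears in an example generating a nonsoluble subgroup \cite{FHLMPS}.

In contrast to \cite{Razborov,Safin}, we do not use periodic words. We replace a set by its linear span in the group algebra. For Theorems 1--3, we apply the Magnus embedding and pass to leading words, as in the theory of Gr\"obner bases. For Theorem~4, we use one-relator quotients, Hamidoune's atom argument \cite{Hamidoune}, and a linear version (Lemma~\ref{HN}) of the rank two Hanna Neumann inequality of Tardos \cite{Tardos}. The proof of that version adapts the module approach of Jaikin-Zapirain \cite{Jaikin} and the idea of $L^2$-independence \cite{AJ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary lemmata}

We write $\CC A$ for the linear span of a set $A$; thus $\CC F$ is the group algebra. Put $\cL=(F/[F,F])\otimes\CC$, and let $\bar g\in\cL$ be the image of $g\in F$. Besides elementary properties of free groups, we need the following classical results.

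\begin{lemma0}
Let $F$ be a free group with basis $(x_i)$.

{\rm(a) \cite{Magnus,Fox}} The map $x_i\mapsto\exp\bar x_i$ embeds $\CC F$ in the algebra $\prod_{j\ge0}\cL^{\otimes j}$. In particular, the powers of the augmentation ideal of $\CC F$ have zero intersection.

{\rm(b) \cite{Neumann}} The group $F$ has a bi-invariant linear order. The series $\sum c_gg$, $c_g\in\CC$, with well-ordered support form a division ring.

{\rm(c)} Let $s\ne1$ be an element of $F$ that is not a proper power, let $L$ be its normal closure, and let $Q=F/L$. Then $Q$ has a left-invariant linear order {\rm\cite{Brodskii,Howie,BH}}, and so is torsion-free. There are coset representatives $t_q$, $q\in Q$, such that the elements $t_qst_q^{-1}$ form a basis of $L$ {\rm\cite{CL}}. Every element whose normal closure is $L$ is conjugate to $s^{\pm1}$ {\rm(Magnus; see \cite[Section II.5]{LS})}.
\end{lemma0}

A \emph{word} means an element of the free monoid on a linearly ordered alphabet, and $1$ is the empty word. We order words first by length and then lexicographically. Consider noncommutative power series with finitely many terms in each degree. The \emph{leading word} of a nonzero series is the least word occurring in it. The leading word of a product is the product of the leading words. For a finite-dimensional space $E$ of series, let $E_*$ be the set of leading words of its nonzero elements. Then $|E_*|=\dim E$.

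Any ordered basis of $\cL$ can be taken as the alphabet in Lemma 0(a). An element $g\in F$ then becomes a series $1+\bar g+\cdots$, which turns into $\exp\bar g$ if the letters are made to commute. For a nonempty finite $A\subset F$, put $A_*=(\CC A)_*$. We have
\begin{equation}\label{lead}
|A_*|=|A|,\qquad A_*B_*\subseteq(AB)_*,\qquad 1\in A_*.
\end{equation}
The letters belonging to $A_*$ are the leading words of the span of the vectors $\bar a-\bar b$, where $a,b\in A$. So their number is the dimension of the affine hull of $\bar A$.

\begin{lemma}\label{leaves}
Let $S,T,B$ be nonempty finite sets of words. Suppose that, for each $s\in S$, there are at least $r$ letters $X$ with $sX\in T$, and that $B$ contains $1$ and a set $\Lambda$ of $r$ letters. Then
$$
|TB|\ge r|T|+|T\setminus T\Lambda|+(|B|-r-1)\bigl((r-1)|S|+1\bigr).
$$
\end{lemma}

\begin{proof}
Put $B_0=\{1\}\cup\Lambda$. Then $|TB_0|=r|T|+|T\setminus T\Lambda|$. The prefixes of words of $T$ form a rooted tree in which each element of $S$ has at least $r$ children. This tree has at least $(r-1)|S|+1$ leaves, and they belong to $T$.

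Consider the words $tw$, where $t$ is a leaf and $w\in B\setminus B_0$. They are distinct, because no leaf is a prefix of another. None of them lies in $TB_0$. Indeed, if $tw=t'w'$ with $t'\in T$ and $w'\in B_0$, then $w'$ is not longer than $w$. So $t$ is a prefix of $t'$, whence $t=t'$ and $w=w'$.
\end{proof}

Let $\alpha(w)$ and $\omega(w)$ be the first and last letters of a nonempty word $w$. Let $\nu_X(T)$ be the number of words of $T$, the empty word included, that do not end with the letter $X$. If the alphabet has $r$ letters and $1\in T$, then
\begin{equation}\label{sum}
\sum_X\nu_X(T)=(r-1)|T|+1.
\end{equation}

\begin{lemma}\label{count}
Let $T,B$ be nonempty finite sets of words, with $T$ closed under taking prefixes and $B$ closed under taking suffixes. Then, with $w$ running over $B\setminus\{1\}$,
$$
|TB|=|T|+\sum_w\nu_{\alpha(w)}(T),\qquad
\nu_X(TB)=\nu_X(T)+\sum_{w:\ \omega(w)\ne X}\nu_{\alpha(w)}(T).
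$$
\end{lemma}

\begin{proof}
Cut a word of $TB\setminus T$ after its longest prefix lying in $T$. This gives a bijection between $TB\setminus T$ and the pairs $(t,w)\in T\times(B\setminus\{1\})$ with $t\alpha(w)\notin T$. The number of $t\in T$ with $tX\in T$ equals the number of words of $T$ ending with $X$. Hence exactly $\nu_X(T)$ words $t\in T$ satisfy $tX\notin T$, and both formulas follow.
\end{proof}

Call a set of words \emph{closed} if it is closed under deleting a letter at any position. Products of closed sets are closed, and Lemma~\ref{count} applies to them.

\begin{lemma}\label{closure}
For every nonempty finite set $B$ of words, there is a closed set $C$ such that $|C|=|B|$, every closed subset of $B$ lies in $C$, and
$$
|C\,\sigma(C)\cdots\sigma^{n-1}(C)|\le|B\,\sigma(B)\cdots\sigma^{n-1}(B)|
$$
for all $n$ and all order-preserving permutations $\sigma$ of the alphabet.
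\end{lemma}

\begin{proof}
Let $\tau$ be the automorphism of the algebra of noncommutative polynomials sending every letter $X$ to $X+1$. It commutes with $\sigma$ and preserves the span of any finite closed set. So $B'=(\tau(\CC B))_*$ has all the required properties, except possibly closedness.

Let $B_{<j}$ consist of the words of $B$ of length less than $j$. Delete all terms of degree at least $j$ from the elements of $\tau(\CC B)$. The resulting space has dimension $|B'_{<j}|$ and contains $\tau(\CC B_{<j})$. Thus $|B'_{<j}|\ge|B_{<j}|$ for all $j$, and the total length of the words of $B'$ is at most that of $B$.

Suppose that the total lengths are equal. Then all these inequalities are equalities, so $\tau(w)-w\in\tau(\CC B_{<j})$ for each $w\in B$ of length $j\ge1$. Comparing the terms of degree $j-1$, we see that the sum of all words obtained from $w$ by one deletion lies in $\CC B$. Hence $B$ is closed. Therefore, iterating $B\mapsto B'$ leads to a closed set in finitely many steps.
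\end{proof}

\begin{lemma}\label{equality}
Suppose that $A$ generates $F_r$, that $|A|=k>r\ge2$, and that the affine hull of $\bar A$ is $\cL$. If $|A^2|=f_2(k,r)$, then $A$ is standard of rank $r$.
\end{lemma}

Elements $\xi_1,\dots,\xi_\lambda$ of a ring are called \emph{independent} if $\sum\xi_ig_i=0$, with $g_i$ in the ring, implies $g_1=\dots=g_\lambda=0$. In the next two lemmata, the ring is $\CC F$ and all sets are nonempty finite subsets of $F$.

\begin{lemma}\label{indep}
If $V$ is noncollinear, then $\CC(UV)$ contains $|U|+1$ independent elements.
\end{lemma}

\begin{lemma}\label{expand}
Suppose that $\CC T$ contains $\lambda\ge1$ independent elements. Then
\begin{equation}\label{first}
|TW|\ge|T|+\lambda(|W|-1).
\end{equation}
If $W$ is noncollinear, then also
\begin{equation}\label{second}
|TW|\ge2|T|+1+\lambda(|W|-3).
\end{equation}
\end{lemma}

We postpone the proofs of Lemmata \ref{equality}--\ref{expand} to the last three sections and turn to the theorems.

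%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the theorems}

We first count the powers of the extremal sets. Let $x_1,\dots,x_r$ be a basis of $F_r$, and let $A$ be the union of the sets $\{x_i^j:-p_i\le j\le q_i\}$, where $p_i,q_i\ge0$. The least number of factors from $A$ needed to write an element is the sum of these numbers over its syllables. For each $j\ge1$, exactly $p_i+q_i$ powers of $x_i$ need $j$ factors. Therefore
\begin{equation}\label{shift}
|A^n|\text{ depends only on $n$ and the sums }p_i+q_i.
\end{equation}

So, for a standard set of rank $r$ and size $k$, we may assume that
$A=\{x_1,\dots,x_{r-1},1,y,\dots,y^{k-r}\}$. The words of $A^n$ ending with $x_i$ form the set $A^{n-1}x_i$, whence $\nu_y(A^n)=(r-1)|A^{n-1}|+1$. Lemma~\ref{count} and \eqref{sum} now give $|A^n|=f_n(k,r)$. Since $1\in A$, we also see that $f_n(k,r)<k^n$ for $n\ge2$.

\begin{proof}[Proof of Theorem 2]
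There are two cases.

\smallskip\noindent
{\bf Case 1.} \emph{The affine hull of $\bar A$ is $\cL$.}
Then $B=A_*$ contains $1$ and all $r$ letters. Apply Lemma~\ref{leaves} to $S=(A^{n-1})_*$ and $T=(A^n)_*$. By \eqref{lead}, and since $1\in T\setminus T\Lambda$,
$$
|A^{n+1}|\ge|TB|\ge r|A^n|+1+(k-r-1)\bigl((r-1)|A^{n-1}|+1\bigr).
$$
Hence $|A^n|\ge f_n$ for all $n$. If $|A^2|>f_2$, then $|A^n|>f_n$ for all $n\ge2$. Otherwise $A$ is standard by Lemma~\ref{equality}.

\smallskip\noindent
{\bf Case 2.} \emph{The affine hull of $\bar A$ is not $\cL$.}
We show that $|A^n|>f_n$ for all $n\ge2$. As $A$ generates $F_r$, the hull is a hyperplane missing $0$. So there is a homomorphism $F_r\to\mathbb Z$ equal to $1$ on $A$. Let $K$ be its kernel. Choose a basis $t,z_1,\dots,z_{r-1}$ of $F_r$ such that $t$ maps to $1$ and $z_i\in K$. Put $\sigma(g)=tgt^{-1}$ and $D=At^{-1}\subset K$. Then
$$
A^n=D\,\sigma(D)\cdots\sigma^{n-1}(D)\,t^n.
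$$
We apply Lemma 0(a) to the group $K$ and its basis $\sigma^j(z_i)$, $j\in\mathbb Z$. This embedding commutes with $\sigma$.

The space $\cL_K=(K/[K,K])\otimes\CC$ is a free $\CC[\sigma^{\pm1}]$-module of rank $r-1$. Let $\cL_0$ be the linear span of the image of $DD^{-1}=AA^{-1}$ in it. The quotient of $F_r$ by the normal closure of $AA^{-1}$ is cyclic, so this normal closure is $K$. Hence $\cL_0$ generates the module $\cL_K$, and $\dim\cL_0\ge r-1$. If $\dim\cL_0=r-1$, let $Y_1,\dots,Y_{r-1}$ be a basis of $\cL_0$; it is then a basis of the module. Otherwise, let $Y_1,\dots,Y_{r-1}$ be any basis of the module. Take the alphabet $\sigma^j(Y_i)$, ordered lexicographically by $(j,i)$.

Apply Lemma~\ref{closure} to $B=D_*$. We obtain a closed set $C$ of size $k$, containing the letters that belong to $D_*$, such that
$$
|A^n|\ge|T_n|,\qquad\text{where }T_n=C\,\sigma(C)\cdots\sigma^{n-1}(C).
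$$
If only $r-1$ letters belong to $C$, they are $Y_1,\dots,Y_{r-1}$. As $C$ is closed, the sets $\sigma^j(C)$ are then written in disjoint alphabets, and $|T_n|=k^n>f_n$ for $n\ge2$.

Otherwise, Lemma~\ref{leaves} applies to $T_{n-1}$, $T_n$, and $\sigma^n(C)$ for $n\ge1$. The set $T_n\setminus T_n\Lambda$ contains both $1$ and the least letter of $C$, because this letter is not in $\sigma^n(C)$. Comparison with \eqref{rec} gives $|T_n|>f_n$ for $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The numbers $g_n=f_n(k,2)+1$ satisfy $g_0=2$, $g_1=k+1$, and $g_{n+1}=2g_n+(k-3)g_{n-1}$. Hence
$$
g_n=\frac{(1+\sqrt{k-2})^{n+2}-(1-\sqrt{k-2})^{n+2}}{2\sqrt{k-2}}
=\sum_{i\ge0}\binom{n+2}{2i+1}(k-2)^i.
$$
Let $r$ be the rank of $\langle A\rangle$, and let $n\ge2$. If $r=2$, apply Theorem 2. If $r=k$, then $|A^n|=k^n>f_n(k,2)$. If $2<r<k$, substitute $y^{k-r+i-1}$ for $x_i$, $2\le i\le r-1$. This maps the standard set $\{x_1,\dots,x_{r-1},1,y,\dots,y^{k-r}\}$ onto a standard set of rank $2$ and size $k$, and it identifies $x_2y$ with $yx_2$. Thus $|A^n|\ge f_n(k,r)>f_n(k,2)$.
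\end{proof}

For $r=2$, formula \eqref{rec} gives $f_n\ge2f_{n-1}$ and then $f_{n+1}\ge kf_{n-1}$. Hence $f_n\ge k^{[(n+1)/2]}$, which justifies the value $c_n=1$.

\begin{proof}[Proof of Theorem 3]
Choose $a_1,\dots,a_r\in A$ such that the vectors $X_i=\bar a_i$ form a basis of $\cL$, and take them as the alphabet. The elements $a_i-1$ and $a_i+a_i^{-1}-2=a_i^{-1}(a_i-1)^2$ of $\CC A$ have leading words $X_i$ and $X_i^2$. By Lemma~\ref{closure}, there is a closed set $C$ of size $2d+1$, containing all $X_i$ and $X_i^2$, such that $|A^n|\ge|C^n|$.

Let $N_{XY}$ be the number of nonempty words $w\in C$ with $\omega(w)\ne X$ and $\alpha(w)=Y$. Let $N$ be the matrix with these entries, and let $\mathbf1$ be the column of ones. By Lemma~\ref{count}, the column $(\nu_X(C^n))_X$ equals $(I+N)^n\mathbf1$. So \eqref{sum} gives
$$
(r-1)|C^n|+1=\sum_j\binom nj\gamma_j,\qquad\text{where }\gamma_j=\mathbf1^\top N^j\mathbf1.
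$$
Here $\gamma_0=r$ and $\gamma_1=2d(r-1)$. Put $h=N\mathbf1$. Then $h_X$ counts the nonempty words of $C$ not ending with $X$, and so $h_X\ge2(r-1)$. In the sum $(Nh)_X=\sum_{\omega(w)\ne X}h_{\alpha(w)}$, separate the words $Y$ and $Y^2$, $Y\ne X$, from the others. We get
\begin{align*}
(Nh)_X&\ge2(\gamma_1-h_X)+2(r-1)\bigl(h_X-2(r-1)\bigr)\\
&=2(r-2)h_X+4(r-1)(d-r+1).
\end{align*}
Since $N$ is nonnegative, it follows that
$$
\gamma_{j+2}\ge2(r-2)\gamma_{j+1}+4(r-1)(d-r+1)\gamma_j\qquad(j\ge0).
$$
All these inequalities are equalities for the closed set
$$
C_0=\{X_i,X_i^2:i<r\}\cup\{1,X_r,\dots,X_r^{2(d-r+1)}\}.
$$
Hence $|C^n|\ge|C_0^n|$, and $|C_0^n|=|M^n|$ by \eqref{shift}. For $C_0$, the numbers $\gamma_j$ lie between two positive multiples of $\mu^j$, where $\mu$ is the positive root of $\mu^2=2(r-2)\mu+4(r-1)(d-r+1)$. So $|M^n|^{1/n}$ tends to $1+\mu$, which is the stated value.
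\end{proof}

\begin{proof}[Proof of Theorem 4]
Put $t_j=|M_1\cdots M_j|$ and $\lambda_j=\nu_y(M_1\cdots M_j)$, so that $t_0=\lambda_0=1$. By Lemma~\ref{count} and \eqref{sum},
$$
(t_j,\lambda_j)=
\begin{cases}
\bigl(2t_{j-1}+1+\lambda_{j-1}(k_j-3),\ t_{j-1}+1\bigr)&\text{if $A_j$ is noncollinear},\\
\bigl(t_{j-1}+\lambda_{j-1}(k_j-1),\ \lambda_{j-1}\bigr)&\text{otherwise}.
\end{cases}
$$
By induction on $j$, the set $A_1\cdots A_j$ has at least $t_j$ elements and its span contains $\lambda_j$ independent elements. In the first case, the induction step is given by \eqref{second} and Lemma~\ref{indep}. In the second case, it is given by \eqref{first} and the fact that right multiplication by an element of $F$ preserves independence.

Finally, \eqref{second} with $\lambda=1$ gives $|UV|\ge2|U|+1$. By Lemma~\ref{indep} and \eqref{first}, we have $|UVW|\ge|UV|+(|U|+1)(|W|-1)\ge|U|\,|W|+|U|+|W|$.
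\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma \ref{equality}}

In this section, $A$ satisfies the hypotheses of Lemma~\ref{equality}, and $m=k-r$.

\begin{lemma}\label{shape}
For every ordered basis $\Lambda$ of $\cL$, there is a letter $X\in\Lambda$ such that $A_*=\Lambda\cup\{1,X,\dots,X^m\}$.
\end{lemma}

\begin{proof}
The set $B=A_*$ satisfies $|B^2|\le f_2=rk+1+r(m-1)$. Lemma~\ref{leaves} with $S=\{1\}$ and $T=B$ gives $B\setminus B\Lambda=\{1\}$. So $B$ is closed under taking prefixes. The same argument for the reversed words shows that it is closed under taking suffixes. By Lemma~\ref{count} and \eqref{sum},
$$
|B^2|=rk+1+\sum_w\nu_{\alpha(w)}(B),
$$
where $w$ runs over the $m-1$ words of $B$ of length at least $2$. Now $\nu_X(B)-r$ is the number of these words that do not end with $X$. Therefore all of them begin and end with one and the same letter. Since $B$ is closed under taking prefixes, they are consecutive powers of this letter.
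\end{proof}

\begin{lemma}\label{line}
The map $a\mapsto\bar a$ is injective on $A$, and $A=P\sqcup\{a_1,\dots,a_{r-1}\}$, where $\bar P$ lies on an affine line.
\end{lemma}

\begin{proof}
If $m=1$, then $\bar A$ consists of $r+1$ affinely independent points, and any two elements may be taken as $P$. Let $m\ge2$.

Consider the series $\sum_{a\in A}c_aa$ with $\sum c_a=0$ and $\sum c_a\bar a=0$. By Lemma~\ref{shape}, their quadratic parts form a line $\CC\theta\subset\cL\otimes\cL$, and the leading word of $\theta$ in any alphabet is the square of a letter. View $\theta$ as a bilinear form on the dual space $\cL^*$.

Suppose that $\psi\ne0$ and $\theta(\psi,\psi)=0$. Choose an alphabet $X_1<\dots<X_r$ whose first coordinate function is $\psi$. The word $X_1^2$ does not occur in $\theta$. Then no word $X_1X_j$ occurs either, since one of them would be leading. Thus $\theta(\psi,\cdot)=0$. So the zeros of the quadratic form $\theta(\psi,\psi)$ make up the left kernel of $\theta$, which is a proper subspace. A complex quadratic form has a nontrivial zero on every plane, so this subspace is a hyperplane $\{\psi:\psi(\ell)=0\}$, where $\ell\in\cL$. Hence $\theta=\ell\otimes\ell'$. Looking at the zeros again, we see that $\ell'$ is proportional to $\ell$.

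Let the letters commute. Then $\sum c_a\bar a^2$ is a multiple of $\ell^2$, and therefore
$$
\sum c_a\varphi(\bar a)\psi(\bar a)=0\qquad\text{whenever }\varphi,\psi\in\cL^*\text{ and }\varphi(\ell)=0.
$$
The vectors $(c_a)$ in question form the annihilator of the $(r+1)$-dimensional space $\mathcal A$ of functions on $A$ that are affine in $\bar a$. So $\mathcal A$ is invariant under multiplication by all $\varphi$ with $\varphi(\ell)=0$, and by polynomials in them. Divide $A$ into classes according to the image in $\cL/\CC\ell$. The indicator functions of the classes are such polynomials. Hence $\mathcal A$ is the direct sum of its restrictions to the classes. If there are $s$ classes, and $s'$ of them have more than one image in $\cL$, this gives $s+s'=r+1$.

Choose $r$ elements of $A$ with affinely independent images in $\cL/\CC\ell$; in particular, $s\ge r$. Choose $\psi\in\cL^*$ that is constant on these elements and has $\psi(\ell)=1$. Take the alphabet consisting of $X=\ell$ and a basis of $\ker\psi$. Then $X^2\in A_*$, so $1,X,\dots,X^m\in A_*$ by Lemma~\ref{shape}. Set all other letters equal to zero. Series with leading words $1,X,\dots,X^m$ remain linearly independent, while each $a\in A$ becomes $\exp(\psi(\bar a)X)$. Consequently $|\psi(\bar A)|\ge m+1\ge3$.

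If $s=r+1$, then $|\bar A|=r+1$ and $|\psi(\bar A)|\le2$, a contradiction. So $s=r$, and exactly one class $P$ has more than one image. Each class contains one of the $r$ chosen elements, so $\psi(\bar A)=\psi(\bar P)$. Thus $|\bar P|\ge m+1=k-(r-1)$. It follows that $|P|=|\bar P|$ and that the other classes are singletons.
\end{proof}

\begin{proof}[Proof of Lemma \ref{equality}]
The inequalities in Theorems 1 and 2, including the strict ones, were proved without Lemma~\ref{equality}. They show that a finite noncommutative set $P$ satisfies $|P^2|>2|P|-1$ and $|P^2|\ge4|P|-5$. The latter inequality is strict if some homomorphism $\langle P\rangle\to\CC$ equals $1$ on $P$, because then $P$ is a free basis or falls under Case 2.

Take the decomposition from Lemma~\ref{line}. If $m=1$ and $1\in A$, choose it so that $1\in P$. As $\bar A$ affinely spans $\cL$, there is an affine function $h_i$ equal to $1$ at $\bar a_i$ and to $0$ on the rest of $\bar A$. These functions and the injectivity of $a\mapsto\bar a$ show that, for elements of $A$, an equality $uv=u'v'$ implies $\{u,v\}=\{u',v'\}$ unless all four lie in $P$. Therefore
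$$
|A^2|=|P^2|+k^2-|P|^2-\kappa,
$$
where $\kappa$ is the number of commuting two-element subsets of $A$ not contained in $P$. Since $k=|P|+r-1$, the equality $|A^2|=f_2$ becomes
\begin{equation}\label{kappa}
|P^2|-(2|P|-1)=\kappa-(r-1).
\end{equation}
If $a_i\ne1$, its centralizer is cyclic and so maps into a line of $\cL$. The function $h_i$ has at most one zero on that line. So $a_i$ commutes with at most one other element of $A$.

Suppose that some $a_i$ equals $1$. Then $|P|\ge3$ and $\kappa=k-1$, and \eqref{kappa} gives $|P^2|=3|P|-2\le4|P|-5$. But $1-h_i$ is a linear function equal to $1$ on $\bar P$. A nonzero homomorphism from a cyclic group to $\CC$ is injective, so $P$ is noncommutative. Hence $|P^2|>4|P|-5$, a contradiction.

Thus all $a_i$ are nontrivial, $\kappa\le r-1$, and $|P^2|\le2|P|-1$. It follows that $P$ generates a cyclic group $\langle y\rangle$. Then $|P^2|=2|P|-1$, the set $P$ is a progression, and $\kappa=r-1>0$. The $r$ elements $a_1,\dots,a_{r-1},y$ generate $F_r$ and so form a basis. Hence $\kappa>0$ forces $1\in P$. A progression that contains $1$ and generates $\langle y\rangle$ consists of consecutive powers of $y$. So $A$ is standard.
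\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma \ref{indep}}

Here $V$ need not generate $F$, and $V_*$ may consist of powers of one letter. We therefore work over a suitable one-relator quotient instead.

\begin{lemma}\label{relator}
If $V$ is noncollinear, then, for some $v\in V$, the set $v^{-1}V$ contains elements $a$ and $s^m$, where $m\ge1$, the element $s\ne1$ is not a proper power, and $a$ is outside the normal closure of $s$.
\end{lemma}

\begin{proof}
Choose $v_0,v_1,v_2\in V$ such that $b=v_0^{-1}v_1$ and $c=v_0^{-1}v_2$ do not commute. For $i<j$, write $v_i^{-1}v_j$ as a positive power of an element $s_{ij}$ that is not a proper power. If the lemma fails, the normal closure of each $s_{ij}$ contains $b$, $c$, and $b^{-1}c$. The quotients are torsion-free, so the three normal closures are one subgroup $L$.

By Lemma 0(c), the $s_{ij}$ are conjugate in $F$ up to inversion, and each of $b,c,b^{-1}c$ is conjugate in $L$ to a power of an element of one fixed basis of $L$. After a simultaneous conjugation, we have reduced expressions $b=z^i$ and $c=gz_1^jg^{-1}$ in this basis, where $z,z_1$ are basis elements and $g$ does not begin with $z^{\pm1}$. As $b$ and $c$ do not commute, either $g\ne1$ or $z_1\ne z$. Then $b^{-1}c=z^{-i}gz_1^jg^{-1}$ is cyclically reduced and involves two different basis elements. This is a contradiction.
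\end{proof}

Replacing $U,V$ by $Uv,v^{-1}V$, we assume that $1,a,s^m\in V$. Let $L$, $Q$, and $t_q$ be as in Lemma 0(c), and let $\hat a\ne1$ be the image of $a$ in $Q$.

\begin{lemma}\label{eta}
For every nonzero finite-dimensional subspace $E_0\subset\CC Q$, there is $\eta\in E_0+E_0\hat a$ such that $\eta f\notin E_0$ for all nonzero $f\in\CC Q$.
\end{lemma}

\begin{proof}
Let $S$ be the union of the supports of the elements of $E_0$. Take a generic $\eta\in E_0+E_0\hat a$; its support is $S'=S\cup S\hat a$. Fix a left-invariant order on $Q$. Suppose that $f\ne0$ and $\eta f\in E_0$, and let $q_-\le q_+$ be the extreme elements of the support of $f$. The element $\max(S'q_+)$ arises only once in the expansion of $\eta f$, so it belongs to $S$. Hence $\sigma=\max S$ satisfies $\sigma q_+\le\sigma$ and $\sigma\hat aq_+\le\sigma$. That is, $q_+\le1$ and $\hat aq_+\le1$. Likewise $q_-\ge1$ and $\hat aq_-\ge1$. So $q_-=q_+=1$ and $\hat a=1$, a contradiction.
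\end{proof}

Put $R=\CC F$, and let $I$ be the kernel of $R\to\CC Q$. If $I_L$ is the augmentation ideal of $\CC L$, then $I^n=I_L^nR$. So $\bigcap I^n=0$ by Lemma 0(a). The elements $t_qst_q^{-1}-1$ freely generate $I_L$ as a right $\CC L$-module. Therefore
$$
I^{n+1}=\bigoplus_{q\in Q}t_q(s-1)I^n\qquad(n\ge0).
$$
Consider the graded ring $G=\bigoplus_{n\ge0}I^n/I^{n+1}=\CC Q\oplus G_+$, and let $Y\in I/I^2$ be the class of $s-1$. The displayed formula shows that the map
\begin{equation}\label{tensor}
\CC Q\otimes_\CC G\to G_+,\qquad\beta\otimes f\mapsto\beta Yf,
\end{equation}
is bijective. For a subspace $E\subset G$, put $\widetilde E=E+E\hat a+EY$.

\begin{lemma}\label{graded}
If $E\subset G$ is a nonzero finite-dimensional graded subspace, then $\widetilde E$ contains $\dim E+1$ homogeneous elements that are independent in $G$.
\end{lemma}

\begin{proof}
We use induction on the top degree of $E$. Write $E=E_0\oplus E_+$, where $E_0\subset\CC Q$ and $E_+\subset G_+$. Choose a linearly ordered basis $\{\beta\}$ of the space $\CC Q$ whose last $\dim E_0$ elements span $E_0$. By \eqref{tensor}, each $f\in G_+$ is uniquely written as $\sum\beta Yf_\beta$, and the coordinates $f\mapsto f_\beta$ commute with right multiplication. Put
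$$
E(\beta)=\{f_\beta: f\in E_+,\ f_\gamma=0\text{ for all }\gamma<\beta\}.
$$
These spaces are graded, the nonzero ones have smaller top degree than $E$, and $\sum\dim E(\beta)=\dim E_+$.

If $E(\beta)\ne0$, the induction hypothesis gives $\dim E(\beta)+1$ independent homogeneous elements of $\widetilde{E(\beta)}$. Each is the $\beta$-coordinate of a homogeneous element of $\widetilde{E_+}$ whose earlier coordinates vanish. Select one such element for each of them. If $E(\beta)=0$ and $\beta\in E_0$, select the single element $\beta Y$.

All the selected elements together are independent: in a relation, look at the coordinate of the least $\beta$ involved. Their number is $\dim E+c$, where $c$ counts the $\beta\notin E_0$ with $E(\beta)\ne0$. If $c>0$, we are done.

Let $c=0$; this includes the base case $E_+=0$. By the choice of the order, $E_+$ lies in the right ideal $E_0YG$. Hence $E_0\ne0$, and all selected elements lie in this right ideal. Take $\eta$ from Lemma~\ref{eta}. By \eqref{tensor}, $\eta f\in E_0YG$ with $f\in G$ implies $f=0$. So $\eta$ can be added to the selected elements.
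\end{proof}

\begin{proof}[Proof of Lemma \ref{indep}]
Let $E\subset G$ be the graded space associated with the filtration $\CC U\cap I^n$. Then $\dim E=|U|$. Since $1,a,s^m\in V$ and $s^m-1\equiv m(s-1)\pmod{I^2}$, every homogeneous element of $\widetilde E$ of degree $n$ is the class of an element of $\CC(UV)\cap I^n$. Lift in this way the $|U|+1$ elements given by Lemma~\ref{graded}. The lifts are independent in $R$, because the part of lowest degree of a nontrivial relation would be a nontrivial relation in $G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma \ref{expand}}

We may assume that $F$ has a finite basis $x_1,\dots,x_r$. Put $R=\CC F$, and let $\xi_1,\dots,\xi_\lambda\in\CC T$ be independent. Fix a bi-invariant order on $F$, and let $\cD\supset R$ be the division ring of Lemma 0(b).

\begin{lemma}\label{atom}
For every nonzero finite-dimensional subspace $E\subset R$, the span of $TE$ has dimension at least $|T|+\lambda(\dim E-1)$. In particular, \eqref{first} holds.
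\end{lemma}

\begin{proof}
For nonempty finite $W\subset F$, put $\delta(W)=|TW|-\lambda|W|$. The sum of the spaces $\xi_i\CC W$ is direct, so $\delta(W)\ge0$. Among the sets minimizing $\delta$, choose a set $W$ of least size. If $|W|\ge2$, then $W\cap Wg\ne\varnothing$ for some $g\ne1$, and $Wg\ne W$ because $g$ has infinite order. The inequality
$$
\delta(W\cap Wg)+\delta(W\cup Wg)\le\delta(W)+\delta(Wg)=2\delta(W)
$$
shows that $W\cap Wg$ is a smaller minimizing set, a contradiction. So the minimum is $|T|-\lambda$, which is \eqref{first}.

Given $E$, apply \eqref{first} to the set $W$ of least elements of the supports of its nonzero vectors. We have $|W|=\dim E$, and the analogous set for the span of $TE$ contains $TW$.
\end{proof}

For $g\in F$, let $\partial g=(\partial_1g,\dots,\partial_rg)\in R^r$ be the row of Fox derivatives \cite{Fox}. It is defined by $g-1=\sum\partial_ig\cdot(x_i-1)$ and satisfies $\partial(gh)=\partial g+g\,\partial h$.

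\begin{lemma}\label{fox}
If $a,b\in F$ do not commute, then the $2\times r$ matrix $J$ with rows $\partial a$ and $\partial b$ has a right inverse over $\cD$.
\end{lemma}

\begin{proof}
Otherwise $u\,\partial a=v\,\partial b$ for some $u,v\in\cD$, not both zero. Multiplying by the column $(x_i-1)$ gives $u(a-1)=v(b-1)\ne0$, and hence
$$
(1-a)^{-1}\partial a=(1-b)^{-1}\partial b.
$$
Neither side changes when $a$ or $b$ is inverted, so we may assume that $a,b>1$. The left side is then $\sum_{j\ge0}a^j\partial a$, the coefficientwise limit of $\partial(a^n)$. The coefficient of $h$ in $\partial_ig$ is $\pm1$ if the geodesic from $1$ to $g$ in the Cayley tree contains the edge $\{h,hx_i\}$, and is $0$ otherwise. So the support of the left side describes the ray from $1$ to the end $\lim a^n$. It follows that $\lim a^n=\lim b^n$. The stabilizer of an end is cyclic, so $a$ and $b$ commute, a contradiction.
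\end{proof}

\begin{lemma}\label{HN}
Let $H=\langle a,b\rangle$, where $a$ and $b$ do not commute. Then every nonempty finite set $Z\subseteq F/H$ satisfies $|TZ|-1\ge\lambda(|Z|-1)$.
\end{lemma}

\begin{proof}
Let $\cE$ be the ring of series $\sum_{g\in F}f_g\otimes g$ with coefficients $f_g\in R$ and well-ordered support, where $(f\otimes g)(f'\otimes g')=ff'\otimes gg'$. The series whose coefficients span a finite-dimensional space form the subring $\cE_0=R\otimes_\CC\cD$. The formula
$$
\Delta\Bigl(\sum c_gg\Bigr)=\sum c_gg\otimes g
$$
defines a ring homomorphism $\Delta\colon\cD\to\cE$ with $\Delta(R)\subset\cE_0$.

Regard $\cE_0$ as a left vector space over $\cD=1\otimes\cD$. The elements $\Delta(g)$, $g\in F$, form a basis of it. The span of all differences $\Delta(g)-\Delta(g')$ is the left ideal $\bigoplus_i\cE_0\Delta(x_i-1)$. The span of the differences with $gH=g'H$ is the left ideal $\cE_0\Delta(a-1)+\cE_0\Delta(b-1)$. The quotient of the first ideal by the second is the left $\cE_0$-module
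$$
\cN\cong\cE_0^r/\cE_0^2\Delta(J).
$$
As a vector space, $\cN$ consists of the finite $\cD$-linear combinations of cosets $gH$ whose coefficients sum to zero. Let $\cN_Z$ be the subspace of combinations supported on $Z$. Its dimension is $|Z|-1$.

The map
$$
\cN^\lambda\to\cN,\qquad(n_i)\mapsto\sum(\xi_i\otimes1)n_i,
$$
is $\cD$-linear. It sends $\cN_Z^\lambda$ into $\cN_{TZ}$, because $(t\otimes1)\Delta(g)=(1\otimes t^{-1})\Delta(tg)$. So it suffices to show that this map is injective.

Suppose that $\sum(\xi_i\otimes1)p_i=q\Delta(J)$, where $p_i\in\cE_0^r$ and $q\in\cE_0^2$. Let $J'$ be the right inverse from Lemma~\ref{fox}. Over $\cE$, we have $q=\sum(\xi_i\otimes1)p_i\Delta(J')$. Thus all coefficients of both entries of $q$ lie in $\sum\xi_iR$. These coefficients span a finite-dimensional space, so the entries lie in $(\sum\xi_iR)\otimes_\CC\cD$. Hence $q=\sum(\xi_i\otimes1)q_i$ for some $q_i\in\cE_0^2$, and
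$$
\sum(\xi_i\otimes1)\bigl(p_i-q_i\Delta(J)\bigr)=0.
$$
Applying the independence of the $\xi_i$ to each coefficient, we obtain $p_i=q_i\Delta(J)$. So every $p_i$ represents zero in $\cN$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{expand}]
It remains to prove \eqref{second}. After a right translation, $W$ contains $1$ and noncommuting elements $a,b$. They freely generate a subgroup $H$, so the kernel of the natural map $R\to\CC(F/H)$ is $R(a-1)\oplus R(b-1)$. Let $Z$ be the image of $W$ in $F/H$, and put
\begin{align*}
E_1&=\{f\in R: f(a-1)\in\CC W\},\\
E_2&=\{f\in R: f(b-1)\in\CC W+R(a-1)\}.
\end{align*}
Both spaces contain $1$, and $|W|=\dim E_1+\dim E_2+|Z|$. The same construction for $TW$ gives spaces containing $TE_1$ and $TE_2$, and the set $TZ$. By Lemmata \ref{atom} and~\ref{HN},
\begin{align*}
|TW|&\ge2|T|+\lambda(\dim E_1+\dim E_2-2)+\lambda(|Z|-1)+1\\
&=2|T|+1+\lambda(|W|-3).\qedhere
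\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
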